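\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{An Elementary Proof of the Oracle Inequality\\
in the Popularity Adjusted Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
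\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of Noroozi, Rimal and Pensky on the Popularity Adjusted Block Model (PABM), the oracle inequality for penalized least squares with an unknown number of communities. We regard a matrix with low rank blocks as the value of one bilinear map, and choose norms for its two arguments so that a volume comparison discretizes all blocks at once. Hoeffding's inequality and one union bound then finish the proof. No random matrix theory and no other concentration inequality is needed. The constants are explicit, and the logarithmic terms of the original penalty can be dropped. The bound on the clustering error follows in a few lines.

\vspace{2mm}
\noindent{\bf AMS Subject Classification}: Primary: 62H12, 62H30. Secondary: 05C80
\end{abstract}

\section{Introduction}
\label{sec:intro}

Block models describe a large network through a partition of its nodes into communities. In practice, neither the partition nor the number of its parts is known, and a basic question is how well the connection probabilities can be estimated without them.

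Let $A\in\{0,1\}^{n\times n}$ be the adjacency matrix of a random graph on $n$ nodes, and let $P$ be its mean. Both matrices are symmetric, and the variables
\begin{equation}\label{eq:model}
A_{i,j}\sim \mathrm{Bernoulli}(P_{i,j}),\qquad 1\le i\le j\le n,
\end{equation}
are independent. Suppose that the nodes are split into communities $\calN_1,\dots,\calN_K$, and write $c_i=k$ for $i\in\calN_k$. The Popularity Adjusted Block Model (PABM) of Sengupta and Chen \cite{SC} gives node $i$ a separate weight $\Lambda_{i,k}$ for each community $k$, and sets
\begin{equation}\label{eq:pabm}
P_{i,j}=\Lambda_{i,c_j}\,\Lambda_{j,c_i}.
\end{equation}
It contains the stochastic block model and its degree-corrected version.

Noroozi, Rimal and Pensky \cite{NRP} observed that, under \eqref{eq:pabm}, each of the $K^2$ blocks of $P$ has rank at most one. They fitted such matrices to $A$ by least squares with the penalty
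\begin{equation}\label{eq:penNRP}
\Pen(n,K)=H_1\,nK+H_2\,K^2\ln n+H_3\,n\ln K,
\end{equation}
where $H_1,H_2,H_3$ are suitable absolute constants. Their main result \cite[Theorem~1]{NRP} bounds the squared Frobenius error by a multiple of the penalty at the true number of communities, both in expectation and with an exponential tail. It places no restriction on $n$, on $K$ or on the sizes of the communities.

The proof in \cite{NRP} uses rank one projections to split the random error into three terms. Two of them lead to the sum of the squared operator norms of the blocks of $A-P$, which is handled in three stages. The mean of each norm is bounded by a theorem of Bandeira and van Handel \cite{BvH}, and its fluctuations by Talagrand's inequality for convex functions (see \cite{BLM}). The independent blocks are then combined by the inequality of Hsu, Kakade and Zhang \cite{HKZ} for quadratic forms. Related oracle inequalities were later obtained for a structurally sparse PABM \cite{NPR} and for a nested family of block models \cite{NP}. Jing, Li, Wang and Wang \cite{JLWW} treated a bipartite version with independent sub-Gaussian entries, and avoided concentration for Lipschitz functions by bounding the operator norms directly.

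Our aim is to prove \cite[Theorem~1]{NRP} without analyzing the noise block by block. Factor each block of a matrix so that the right factor is orthonormal and the left factor carries the size of the block. Measure the family of left factors in the Euclidean norm, and the family of right factors in a maximum norm. The whole matrix is then the value of one bilinear map of norm one, whose arguments have dimension of order $nK$. The volume bound for nets holds in every norm, so the range of this map is controlled by $e^{O(nK)}$ fixed directions. Each direction gives a weighted sum of independent Bernoulli variables, to which Hoeffding's inequality applies. This removes the three stages above, together with the calculations involving rank one projections.

The individual devices are known. The use of a $1/4$-net to bound a bilinear form is the textbook argument for the operator norm \cite[Section~4.4]{Ver}, and the volume bound for a general norm is classical \cite{Pis}. Cand\`es and Plan \cite{CP} covered low rank matrices by covering their factors in different norms. Comparison with the best approximation of the truth under the estimated partition appears in Gao, Lu and Zhou \cite{GLZ} and in \cite{NRP} itself. Offsetting a weighted union bound by a penalty is standard in model selection \cite{BM}. Our contribution is the choice of norms that lets one net argument serve all $K^2$ blocks, and the resulting proof.

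Section~\ref{sec:est} defines the estimator and states the oracle inequality, along with a corollary that implies the clustering bound \cite[Theorem~3]{NRP}. Section~\ref{sec:proofs} contains the proofs. The separate results of \cite{NRP} on uniformly sparse networks and on subspace clustering are not treated here.

\section{Estimation and clustering}
\label{sec:est}

\subsection{Notation}

We write $\|X\|_F$ and $\|X\|_{op}$ for the Frobenius and the operator norms, and $\ip{X}{Y}=\sum_{i,j}X_{i,j}Y_{i,j}$. For $1\le K\le n$, let $\calM_{n,K}$ be the set of partitions $Z=(\calN_1,\dots,\calN_K)$ of the nodes into $K$ nonempty labeled communities. It has at most $K^n$ elements. Given $Z$, put $n_k=|\calN_k|$, and let $X^{(k,l)}=X^{(k,l)}(Z)\in\RR^{n_k\times n_l}$ be the block of $X\in\RR^{n\times n}$ with rows in $\calN_k$ and columns in $\calN_l$. For $r=1,2$, define the closed sets
\[
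\calT_r(Z)=\bigl\{X\in\RR^{n\times n}:\ \rank X^{(k,l)}(Z)\le r\ \text{ for all } k,l\bigr\}.
\]
The difference of two elements of $\calT_1(Z)$ lies in $\calT_2(Z)$. A star marks a true quantity. Thus, $A$ follows \eqref{eq:model} with $P=P_*$, and \eqref{eq:pabm} gives $P_*\in\calT_1(Z_*)$ with $Z_*\in\calM_{n,K_*}$. The noise matrix is $\Xi=A-P_*$.

\subsection{The optimization procedure}

The estimator is any measurable choice of
\begin{equation}\label{eq:opt}
(\hat P,\hat Z,\hat K)\in
\argmin_{1\le K\le n,\ Z\in\calM_{n,K},\ \Theta\in\calT_1(Z)}
\bigl\{\|A-\Theta\|_F^2+\Pen(n,K)\bigr\}.
\end{equation}
This includes the estimator of \cite{NRP}. There, the nodes are sorted by community before the fit and returned to their original order after it, which does not change the Frobenius norm. Also, the blocks there have rank exactly one. Such matrices are dense in $\calT_1(Z)$, so every minimizer under that constraint solves \eqref{eq:opt}.

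\subsection{The penalty and the oracle inequality}

The only requirement on the penalty is that it exceed a multiple of $nK$, the number of weights in \eqref{eq:pabm}.

\begin{thm}\label{th:oracle}
Let $\beta\in(0,1)$, and suppose that
\begin{equation}\label{eq:pen}
\Pen(n,K)\ge 275\,\beta^{-1}\,nK,\qquad K=1,\dots,n.
\end{equation}
Put $H=1/(1-\beta)$ and $\tilde C=25/[\beta(1-\beta)]$. Then, for every $t>0$, the estimator \eqref{eq:opt} satisfies
\begin{gather}
\PP\Bigl\{n^{-2}\|\hat P-P_*\|_F^2\le n^{-2}H\Pen(n,K_*)+n^{-2}\tilde C\,t\Bigr\}\ge 1-e^{-t},
\label{eq:prob}\\
n^{-2}\,\EE\|\hat P-P_*\|_F^2\le n^{-2}H\Pen(n,K_*)+n^{-2}\tilde C.
\label{eq:mean}
\end{gather}
\end{thm}

For $\beta=1/2$, the theorem applies to the penalty \eqref{eq:penNRP} with any $H_1\ge550$ and any $H_2,H_3\ge0$, and gives $H=2$ and $\tilde C=100$. This is \cite[Theorem~1]{NRP}, with $e^{-t}$ in place of $3e^{-t}$. As in that paper, a larger penalty brings $H$ arbitrarily close to one. We have not optimized the numerical constants.

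The choice $H_2=H_3=0$ is allowed, and it bounds the risk in \eqref{eq:mean} by $1200\,K_*/n$. This is of smaller order than the bound in \cite{NRP} when $K_*\ln n/n\to\infty$.

\subsection{The clustering errors}

Suppose now that $K=K_*$ is known and is held fixed in \eqref{eq:opt}, so that the penalty plays no role. Since $\hat P$ is close to $P_*$, the blocks of $P_*$ under $\hat Z$ must be close to having rank one.

\begin{cor}\label{cor:clust}
Let $(\hat P,\hat Z)$ solve \eqref{eq:opt} with $K=K_*$ fixed. For every $t>0$, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:clust}
\|P_*\|_F^2-\sum_{k,l=1}^K\|P_*^{(k,l)}(\hat Z)\|_{op}^2
\ \le\ \|\hat P-P_*\|_F^2\ \le\ 100\,(11nK+t).
\end{equation}
\end{cor}

For comparison, \cite[Theorem~3]{NRP} assumes that, for some $\alpha\in(0,1/2)$ and a suitable absolute constant $H'$, every $Z\in\calM_{n,K}$ that misclassifies at least a fraction $\rho$ of the nodes satisfies
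\[
\|P_*\|_F^2-(1+\alpha)\sum_{k,l=1}^K\|P_*^{(k,l)}(Z)\|_{op}^2\ \ge\ \frac{H'}{\alpha}\,(nK+K^2\ln n).
\]
For $H'=600$, the right-hand side exceeds $1200\,nK$, so no such partition can satisfy \eqref{eq:clust} with $t=n$. Hence, with probability at least $1-e^{-n}$, the fraction of nodes misclassified by $\hat Z$ is below $\rho$. This gives the conclusion of that theorem.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:oracle}}

{\bf Overview.} We attach finitely many non-random directions to each partition. One of them points from $P_*$ to its best approximation under that partition. The others come from the deterministic Lemma~\ref{lem:net}, proved in Section~\ref{sec:supp}. A union bound controls the noise in all these directions, and hence in the direction of $\hat P-P_*$.

We use Hoeffding's inequality \cite[Theorem~2]{Hoe} in the following form: if $Y_m\in[0,1]$ are independent and $\sum_m a_m^2\le2$, then $\PP\{\sum_m a_m(Y_m-\EE Y_m)>x\}\le e^{-x^2}$ for all $x>0$.

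\medskip\noindent
{\bf Proof.} Let $G$ be a fixed matrix with $\|G\|_F\le1$. In the sum
\[
\ip{\Xi}{G}=\sum_{i<j}(G_{i,j}+G_{j,i})\,\Xi_{i,j}+\sum_i G_{i,i}\,\Xi_{i,i},
\]
the squares of the coefficients add up to at most $2$. Therefore,
\begin{equation}\label{eq:hoef}
\PP\{\ip{\Xi}{G}>x\}\le e^{-x^2},\qquad x>0.
\end{equation}

For each $K$ and each $Z\in\calM_{n,K}$, fix a matrix $Q_Z\in\calT_1(Z)$ nearest to $P_*$ in the Frobenius norm. Put $G_Z=(Q_Z-P_*)/\|Q_Z-P_*\|_F$, with $G_Z=0$ if $Q_Z=P_*$, and let $\calG(Z)$ be the set from Lemma~\ref{lem:net}. None of these objects depends on $A$. Let $\Omega$ be the event that
\[
\ip{\Xi}{G}\le\sqrt{11nK+t}\qquad
\text{for all } K,\ \text{all } Z\in\calM_{n,K}\ \text{and all } G\in\calG(Z)\cup\{G_Z\}.
\]
For a given $K$, there are at most $K^n(9^{4nK}+1)\le e^{10nK}$ pairs $(Z,G)$, because $K\le e^K$ and $9^4+1\le e^9$. By \eqref{eq:hoef},
\[
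\PP(\Omega^c)\le\sum_{K\ge1}e^{10nK}\,e^{-11nK-t}\le e^{-t}\sum_{K\ge1}e^{-K}\le e^{-t}.
\]

Write $\delta=\|\hat P-P_*\|_F$, $s=(11n\hat K+t)^{1/2}$ and $Q=Q_{\hat Z}$. Since $\hat P\in\calT_1(\hat Z)$, the choice of $Q$ gives $\|Q-P_*\|_F\le\delta$, and hence $\|\hat P-Q\|_F\le2\delta$. Moreover, $\hat P-Q\in\calT_2(\hat Z)$, so Lemma~\ref{lem:net} applies to it. On $\Omega$, we obtain
\begin{equation}\label{eq:cross}
\ip{\Xi}{\hat P-P_*}
=\ip{\Xi}{\hat P-Q}+\|Q-P_*\|_F\,\ip{\Xi}{G_{\hat Z}}
\le 4\delta s+\delta s=5\delta s.
\end{equation}

The triple $(P_*,Z_*,K_*)$ is feasible in \eqref{eq:opt}, so
$\|A-\hat P\|_F^2+\Pen(n,\hat K)\le\|\Xi\|_F^2+\Pen(n,K_*)$.
Substituting $A-\hat P=\Xi-(\hat P-P_*)$ and expanding the square gives
\begin{equation}\label{eq:basic}
\delta^2\le 2\ip{\Xi}{\hat P-P_*}+\Pen(n,K_*)-\Pen(n,\hat K).
\end{equation}
By \eqref{eq:cross} and \eqref{eq:pen}, on $\Omega$,
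\[
2\ip{\Xi}{\hat P-P_*}\le10\,\delta s\le\beta\delta^2+\frac{25s^2}{\beta}
\le\beta\delta^2+\Pen(n,\hat K)+\frac{25t}{\beta}.
\]
Thus, $(1-\beta)\delta^2\le\Pen(n,K_*)+25t/\beta$ on $\Omega$, which proves \eqref{eq:prob}. Finally, the variable $\xi=[\delta^2-H\Pen(n,K_*)]/\tilde C$ satisfies $\EE\xi\le\int_0^\infty\PP\{\xi>t\}\,dt\le1$, which is \eqref{eq:mean}.
\qed

\begin{rem}[\bf Other noise distributions]
The law of $A$ enters only through \eqref{eq:hoef}. If that bound holds with $e^{-x^2/\sigma^2}$ on the right, then the theorem holds with $275$ and $25$ multiplied by $\sigma^2$. The edges may then be weighted, directed or dependent.
\end{rem}

\begin{rem}[\bf The diagonal]
Model \eqref{eq:model} includes the diagonal of $A$, as in \cite{NRP}. If the diagonal is set to zero instead, then \eqref{eq:cross} holds for the off-diagonal part of $\Xi$, and the diagonal part adds at most $\sqrt n\,\delta\le\delta s/2$. The theorem then holds with $341$ and $31$ in place of $275$ and $25$.
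\end{rem}

\subsection{Proof of Corollary~\ref{cor:clust}}

Here $\hat K=K_*$, so the penalties cancel in \eqref{eq:basic}. Inequality \eqref{eq:cross} used only that $\hat P\in\calT_1(\hat Z)$. Hence, $\delta^2\le10\,\delta s$ on $\Omega$, which gives the second inequality in \eqref{eq:clust}. By the singular value decomposition, the squared Frobenius distance from a matrix $X$ to the matrices of rank at most one is $\|X\|_F^2-\|X\|_{op}^2$. Summing this over the blocks $X=P_*^{(k,l)}(\hat Z)$ gives the first inequality.
\qed

\subsection{A supplementary statement and its proof}
\label{sec:supp}

\begin{lem}\label{lem:net}
For each $Z\in\calM_{n,K}$, there is a set $\calG(Z)\subset\RR^{n\times n}$ of at most $9^{4nK}$ matrices, each of Frobenius norm at most one, such that
\[
\ip{X}{D}\le2\,\|D\|_F\max_{G\in\calG(Z)}\ip{X}{G}
\qquad\text{for all } X\in\RR^{n\times n}\text{ and } D\in\calT_2(Z).
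\]
\end{lem}

\noindent{\bf Proof.}
Let $\calE$ be the space of arrays $U=(U_{kl})_{k,l=1}^K$ with $U_{kl}\in\RR^{n_k\times2}$. Its dimension is $d=2nK$. Define two norms on $\calE$ and a bilinear map $B:\calE\times\calE\to\RR^{n\times n}$ by
\[
|U|_2=\Bigl(\sum_{k,l}\|U_{kl}\|_F^2\Bigr)^{1/2},\qquad
|V|_\infty=\max_{k,l}\|V_{kl}\|_{op},\qquad
B(U,V)^{(k,l)}=U_{kl}V_{lk}^T.
\]
Since $\|U_{kl}V_{lk}^T\|_F\le\|U_{kl}\|_F\|V_{lk}\|_{op}$, we have $\|B(U,V)\|_F\le|U|_2\,|V|_\infty$. Conversely, every $D\in\calT_2(Z)$ can be written as
\begin{equation}\label{eq:factor}
D=B(U,V)\qquad\text{with}\quad |U|_2=\|D\|_F,\quad|V|_\infty\le1.
\end{equation}
Indeed, take for the columns of $V_{lk}$ an orthonormal basis of the row space of $D^{(k,l)}$, padded with zero columns if the rank is less than two, and put $U_{kl}=D^{(k,l)}V_{lk}$.

For either norm, choose points of the unit ball at mutual distances greater than $1/4$ for as long as possible. The balls of radius $1/8$ around them are disjoint and lie in the ball of radius $9/8$. Comparing volumes, we see that the process stops after at most $9^d$ points. Every point of the unit ball is then within $1/4$ of a chosen one. Let $\calU$ and $\calV$ be the sets obtained for $|\cdot|_2$ and $|\cdot|_\infty$, respectively, and put
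\[
\calG(Z)=\{B(U,V):\ U\in\calU,\ V\in\calV\}.
\]
This set has at most $9^{2d}=9^{4nK}$ elements, all of Frobenius norm at most one.

Given $X$, let $M$ be the maximum of $\ip{X}{B(U,V)}$ over $|U|_2\le1$ and $|V|_\infty\le1$, and let $(U,V)$ attain it. Choose $U'\in\calU$ and $V'\in\calV$ with $|U-U'|_2\le1/4$ and $|V-V'|_\infty\le1/4$. By bilinearity,
\begin{align*}
M&=\ip{X}{B(U',V')}+\ip{X}{B(U-U',V)}+\ip{X}{B(U',V-V')}\\
&\le\max_{G\in\calG(Z)}\ip{X}{G}+\frac M4+\frac M4.
\end{align*}
Hence, $M\le2\max_{G\in\calG(Z)}\ip{X}{G}$. By \eqref{eq:factor}, $\ip{X}{D}\le\|D\|_F\,M$ for every $D\in\calT_2(Z)$, and the lemma follows.
\qed

\end{document}
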